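\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\bk}{\mathbf{k}}
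\newcommand{\odd}{\mathrm{odd}}

\begin{document}
\title[Modular phenomena for totally odd multiple zeta values]
{Modular phenomena for totally odd multiple zeta values in all depths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study linear relations among totally odd motivic multiple zeta values of
arbitrary depth. The Ihara--Takao relation attached to a cusp form holds in the
motivic Lie algebra only modulo higher depth. We show that it can be completed to
an exact relation for the Galois action on regularized totally odd values, and we
deduce relations of Gangl--Kaneko--Zagier type in every depth. In particular,
Brown's uneven motivic Broadhurst--Kreimer conjecture follows from Tasaka's
conjecture on explicit matrices of binomial coefficients, with no further motivic
hypothesis. The proof rests on a wall-crossing identity: the ordered product of
rescaled single-valued Galois elements, taken over the primitive vectors of a
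lattice in $\C$, acts trivially on these values.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For positive integers $k_1,\dots,k_r$ with $k_r>1$, the multiple zeta value
\[
\zeta(k_1,\dots,k_r)\coloneqq\sum_{0<m_1<\cdots<m_r}\frac{1}{m_1^{k_1}\cdots m_r^{k_r}}
\]
has weight $k_1+\cdots+k_r$ and depth $r$. Let $\cH$ be the graded $\Q$-algebra
spanned by the motivic lifts $\zeta^{\fm}(k_1,\dots,k_r)$. The quotient
$\cA\coloneqq\cH/\zeta^{\fm}(2)\cH$ is a Hopf algebra which coacts on $\cH$, and
we mark images in $\cA$ by the superscript $\fa$. Its graded dual $\cA^{\vee}$ is
the enveloping algebra of the motivic Lie algebra $\fg$, which is free on
generators $\sigma_3,\sigma_5,\dots$ \cite{BrownMT}. We normalize them by
$\langle\sigma_k,\zeta^{\fa}(k)\rangle=1$. We write $I\subset\cA^{\vee}$ for the
augmentation ideal and $\fD$ for the depth filtration.

Modular forms enter this picture in two ways, which Hirose \cite{Hirose} calls
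GKZ-type and Ihara--Takao-type phenomena. They give linear relations among
multiple zeta values, and they give algebraic relations among the $\sigma_k$ as
operators on a family of such values. Hirose found many instances of both for
regularized double zeta values with prescribed parities. Behind these questions is
the conjecture of Broadhurst and Kreimer \cite{BK}, according to which cusp forms
govern all depths and not only depth two. The aim of this paper is to establish
both phenomena in all depths for the totally odd family.

\subsection{Known phenomena in depth two}

Put $V\coloneqq\bigoplus_k\Q\sigma_k$ and identify $\sigma_a\otimes\sigma_b$ with
$X^{a-1}Y^{b-1}$. Thus $V\otimes V$ consists of the polynomials which are even in
each variable and divisible by $XY$. Let $P=\bigoplus_kP_k\subset V\otimes V$ be
the space of restricted even period polynomials, defined by
\begin{equation}\label{eq:period}
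p(X,Y)=p(Y-X,Y)-p(Y-X,X).
\end{equation}
Here $P_k$ is the part of degree $k-2$. These polynomials are antisymmetric. By
the Eichler--Shimura theorem, $\dim P_k=\dim S_k$, where $S_k$ is the space of
cusp forms of weight $k$ for ${\rm SL}_2(\Z)$.

By Ihara--Takao and Schneps \cite{Ihara,Schneps}, an element
$\sum p_{a,b}\,\sigma_a\sigma_b$ annihilates $\fD_2\cA$ exactly when
$\sum p_{a,b}\,\sigma_a\otimes\sigma_b\in P$. Baumard and Schneps
\cite[Proposition 3.2]{BS} showed that this already follows if the element
annihilates the values $\zeta^{\fa}(a,b)$ with $a,b\ge3$ odd. On the dual side,
Gangl, Kaneko and Zagier \cite{GKZ} attached to every cusp form a linear relation
among these values.

\subsection{Known results and conjectures in higher depth}

An index is called \emph{totally odd} if its entries are odd and at least $3$.
Put
\[
\mathbb{O}(x)\coloneqq\frac{x^3}{1-x^2},\qquad
\mathbb{S}(x)\coloneqq\frac{x^{12}}{(1-x^4)(1-x^6)}.
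\]
To a weight $N$ and a depth $r$ we attach four numbers.
\begin{itemize}
\item $d_{N,r}$ is the dimension of the subspace of $\fD_r\cA/\fD_{r-1}\cA$
spanned by the totally odd values of weight $N$ and depth $r$.
\item $c_{N,r}$ is the rank of Brown's matrix
$C_{N,r}=\bigl(\langle\sigma_{m_1}\cdots\sigma_{m_r},\zeta^{\fa}(k_1,\dots,k_r)\rangle\bigr)$,
whose rows and columns are labeled by the totally odd indices of weight $N$ and
depth $r$.
\item $q_{N,r}$ is the dimension of the part of weight $N$ and tensor degree $r$
of the quadratic algebra $\cQ\coloneqq T(V)/(P)$.
\item $b_{N,r}$ is the coefficient of $x^Ny^r$ in
$1/(1-\mathbb{O}(x)y+\mathbb{S}(x)y^2)$.
\end{itemize}
Since $I^{r}$ annihilates $\fD_{r-1}\cA$, we have $c_{N,r}\le d_{N,r}$. The
Ihara--Takao relations give $c_{N,r}\le q_{N,r}$.

\begin{conjecture}[{\cite[Section 10]{BrownDG}, Brown}]\label{conj:Brown}
We have $d_{N,r}=b_{N,r}$.
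\end{conjecture}

This is the uneven part of the motivic Broadhurst--Kreimer conjecture. Brown
checked by computer that $c_{N,r}=b_{N,r}$ for $N\le30$ (see also
\cite[Section 2.3]{Tasaka}). But $c_{N,r}$ is only a lower bound for $d_{N,r}$.
A vector in the kernel of $C_{N,r}$ gives a combination of multiple zeta values
which is annihilated by $I^r$, and such a combination need not have depth less
than $r$. Thus the existence of the predicted relations is a separate problem.

\begin{conjecture}[{\cite[Conjecture 1.1]{Tasaka}, Tasaka}]\label{conj:rank}
We have $d_{N,r}=c_{N,r}$.
\end{conjecture}

This is known for $r\le3$ and is left open for $r\ge4$ in \cite{Tasaka}. It is
pointed out there that the case $r=4$ would follow if Brown's exceptional
elements are motivic. Related conjectures are studied in \cite{Li,Keilthy}.

The matrices themselves are elementary. Let $\cT=\bigoplus_{r\ge0}\cT_r$, where
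$\cT_r$ is spanned by the monomials in $x_1,\dots,x_r$ whose exponents are all
even and positive. For $f\in\cT_{r-1}$, let $\sigma_m\circ f\in\cT_r$ be the sum
of the terms of this kind in
\[
x_1^{m-1}f(x_2,\dots,x_r)+\sum_{i=1}^{r-1}(x_{i+1}-x_i)^{m-1}
\bigl(f(x_1,\dots,\widehat{x_{i+1}},\dots,x_r)-f(x_1,\dots,\widehat{x_i},\dots,x_r)\bigr).
\]
Then $C_{N,r}$ is the matrix of
$\sigma_{m_1}\otimes\cdots\otimes\sigma_{m_r}\mapsto
\sigma_{m_1}\circ(\cdots\circ(\sigma_{m_r}\circ1))$
\cite[Sections 3.1 and 3.2]{Tasaka}.

\begin{conjecture}[{\cite[Section 3.3]{Tasaka}, \cite[Conjecture 3.3]{DMNW}, Tasaka}]
\label{conj:E}
The following sequence is exact:\footnote{The last map is given by Tasaka's
matrices $E_{N,r}$. By \eqref{eq:period} and antisymmetry, the preceding map is
the negative of his map $E_{N,r}-{\rm id}$ restricted to $P\otimes\cT$.}
\begin{equation}\label{eq:E}
0\to P\otimes\cT
\xrightarrow{\ \sigma_a\otimes\sigma_b\otimes f\,\mapsto\,\sigma_a\otimes(\sigma_b\circ f)\ }
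V\otimes\cT\xrightarrow{\ \sigma\otimes f\,\mapsto\,\sigma\circ f\ }\cT .
\end{equation}
\end{conjecture}

\subsection{The first main theorem: GKZ-type phenomena in all depths}

Following \cite{Hirose}, we write
\[
J(k_0;k_1,\dots,k_r)\coloneqq I^{\fm}(0;0^{k_0}10^{k_1}\cdots10^{k_r};1)
\]
for the regularized motivic multiple zeta values. Let $n\ge0$, and let $\bk$ be a
totally odd index of depth $r\ge1$. We put
\[
Z^{\fm}(n;\bk)\coloneqq\sum_{s=1}^{r}\
\sum_{\substack{i_1+\cdots+i_s=r\\ i_1,\dots,i_s\ge1}}
\frac{(-1)^s}{i_1!\cdots i_s!}\,J(n;l_1-1,\dots,l_s-1),
\]
where $l_1$ is the sum of the first $i_1$ entries of $\bk$, $l_2$ is the sum of
the next $i_2$ entries, and so on. These are the weights of Hoffman's exponential
map \cite{Hoffman}. Note that $Z^{\fm}(0;\bk)\equiv\zeta^{\fm}(\bk)$ modulo lower
depth. Let $\cH^{\odd}\subset\cH$ be the subalgebra generated by all the
$Z^{\fm}(n;\bk)$.

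\begin{thm}\label{thm:first}
For all $N$ and $r$ we have
\begin{equation}\label{eq:first}
0\le\sum_{s\le r}(d_{N,s}-c_{N,s})\le\sum_{s\le r-2}(q_{N,s}-c_{N,s}).
\end{equation}
In particular $\sum_{s\le r}d_{N,s}\le\sum_{s\le r}q_{N,s}$. Furthermore,
\begin{equation}\label{eq:algebra}
\dim\cH^{\odd}_N\le\sum_{j,s\ge0}q_{N-2j,s}.
\end{equation}
\end{thm}

\begin{cor}\label{cor:main}\leavevmode
\begin{enumerate}
\item Conjecture \ref{conj:E} implies Conjectures \ref{conj:Brown} and
\ref{conj:rank}. For Conjecture \ref{conj:rank}, exactness of \eqref{eq:E} at
$V\otimes\cT$ is enough.
\item Conjecture \ref{conj:rank} holds in depth four.
\item For $N\le38$ and all $r$ we have $\sum_{s\le r}d_{N,s}\le\sum_{s\le r}b_{N,s}$.
Given Brown's computation of the ranks, Conjecture \ref{conj:Brown} holds for
$N\le30$ in all depths.
\item Both $\sum_rd_{N,r}$ and $\dim\cH^{\odd}_N$ are $O(1.312^N)$.
\end{enumerate}
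\end{cor}

For comparison with (4), the growth rate of $\dim\cH_N$ is about $1.325$, and the
rate predicted by Conjecture \ref{conj:Brown} is about $1.308$. The upper bounds
pass to real multiple zeta values through the period map.

We do not prove Conjecture \ref{conj:Brown} in general. We remove its motivic
part, and what remains is the linear algebra of Conjecture \ref{conj:E}.

\subsection{The second main theorem: exact Ihara--Takao-type phenomena}

Let $U\coloneqq\operatorname{Spec}\cA$. For $\lambda\in\C^{\times}$, define
$\varphi_\lambda:\cH\to\C$ to be $\lambda^{-N}{\rm per}$ in weight $N$. There is
a unique $S_\lambda\in U(\C)$ which carries $\varphi_{-\lambda}$ to
$\varphi_\lambda$ (see Section \ref{subsec:sv}). For $\lambda=1$ this is the
element which defines single-valued multiple zeta values \cite{BrownSV}.

Let $\Lambda\subset\C$ be a lattice, and let $\alpha$ be a real number which is
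not the argument of a nonzero lattice vector. We put
\[
R_{\Lambda,\alpha}\coloneqq
\prod_{\substack{\lambda\in\Lambda\ \text{primitive}\\ \alpha<\arg\lambda<\alpha+2\pi}}
S_\lambda\ \in U(\C),
\]
where the argument increases from left to right.

\begin{thm}\label{thm:second}
There is a graded ideal $\fj\subset\fg$ which annihilates $\cH^{\odd}$ and has
the following properties.
\begin{enumerate}
\item The homogeneous components of $\log R_{\Lambda,\alpha}$ lie in
$\fj\otimes\C$. In particular, $R_{\Lambda,\alpha}$ acts trivially on
$\cH^{\odd}$.
\item For every $\sum p_{a,b}\,\sigma_a\otimes\sigma_b\in P_k$ there is an element
$\psi\in\fj$ of weight $k$ such that
\[
\psi\equiv\sum p_{a,b}\,\sigma_a\sigma_b\pmod{I^3}.
\]
\end{enumerate}
\end{thm}

\begin{example}
In weight $12$ there are no Lie words of length greater than two. Hence
$[\sigma_3,\sigma_9]-3[\sigma_5,\sigma_7]$, which is nonzero in $\fg$, annihilates
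$\cH^{\odd}$ in every weight and depth.
\end{example}

The idea of the proof is as follows. A multiple Eisenstein series is a sum over
tuples of lattice points, ordered by their height relative to a chosen direction.
When the direction crosses a lattice vector $\lambda$, the order is reversed on
each line parallel to $\lambda$. We show that this reversal is the Galois action
of $S_\lambda$. After a full turn the series is unchanged, which gives (1). The
quadratic part of $\log R_{\Lambda,\alpha}$ is a cusp form in $\Lambda$, which
gives (2).

Several ingredients are due to others. The sums along one line are the
multitangent functions studied by Bouillot \cite{Bouillot}. Their connection with
Goncharov's coproduct was found by Bachmann and Tasaka \cite{BT}, and Lemma
\ref{lem:line} is a form of it. Yu \cite{Yu} treated lattice sums as jump
functions of the direction in order to obtain a transformation formula for
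multiple Eisenstein series (see also \cite{Kina}), and Lemma \ref{lem:turn} uses
the same device. Ordered products over rays are familiar from the wall-crossing
formula of Kontsevich and Soibelman \cite{KS}. The cusp forms which occur are the
double Eisenstein series of Diamantis and O'Sullivan \cite{DO}.

\subsection{Contents of the paper}

Section \ref{sec:prelim} describes the Galois action on generating series of
regularized values. Sections \ref{sec:one} and \ref{sec:two} treat ordered
products over lattices of rank one and two, and Theorem \ref{thm:second} is proved
at the end of Section \ref{sec:two}. In Section \ref{sec:count} we deduce Theorem
\ref{thm:first} and Corollary \ref{cor:main}. Section \ref{sec:remarks} contains
remarks, and Appendix \ref{sec:double} supplies the required fact about cusp
forms.

\section{Some preliminaries}\label{sec:prelim}

\subsection{Motivic multiple zeta values}

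We use the following facts from \cite{BrownMT,Goncharov}. There is an isomorphism
$\cH\simeq\cA\otimes\Q[\zeta^{\fm}(2)]$ of graded comodule algebras. Any family of
elements of $\fg\otimes\C$, one in each odd weight $k\ge3$ and pairing
nontrivially with $\zeta^{\fa}(k)$, generates $\fg\otimes\C$.

Let $K$ be a commutative $\Q$-algebra. To a homomorphism $\varphi:\cH\to K$ we
attach the series
\[
\Phi_\varphi\coloneqq\sum_{n\ge0}\ \sum_{\epsilon_1,\dots,\epsilon_n\in\{0,1\}}
\varphi\bigl(I^{\fm}(0;\epsilon_1\cdots\epsilon_n;1)\bigr)\,
e_{\epsilon_1}\cdots e_{\epsilon_n}\in K\langle\!\langle e_0,e_1\rangle\!\rangle,
\]
with the regularization $I^{\fm}(0;0;1)=I^{\fm}(0;1;1)=0$. By the shuffle product
formula, $\Phi_\varphi^{-1}$ is obtained from $\Phi_\varphi$ by reversing each
word of length $n$ and multiplying it by $(-1)^n$. Let $\theta_\varphi$ be the
continuous automorphism given by
\[
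\theta_\varphi(e_0)=\Phi_\varphi^{-1}e_0\Phi_\varphi,\qquad\theta_\varphi(e_1)=e_1.
\]
These definitions apply in particular to $g\in U(K)={\rm Hom}(\cA,K)$. Put
$g\varphi\coloneqq(g\otimes\varphi)\circ\Delta$. In terms of generating series,
the coaction formula of Goncharov and Brown is the first of the equalities
\begin{equation}\label{eq:coaction}
\Phi_{g\varphi}=\Phi_g\cdot\theta_g(\Phi_\varphi),\qquad
\theta_{g\varphi}=\theta_g\circ\theta_\varphi,
\end{equation}
and the second follows from it.

\subsection{The Galois action on regularized values}

The subalgebra $K\oplus e_1K\langle\!\langle e_0,e_1\rangle\!\rangle$ is the
completed free algebra on the elements $y_k\coloneqq-e_1e_0^{k-1}$, $k\ge1$. It is
preserved by $\theta_\varphi$, and $\theta_\varphi(y_1)=y_1$. Hence
$\theta_\varphi$ acts on the quotient
\[
\cY\coloneqq K\langle\!\langle y_2,y_3,\dots\rangle\!\rangle
\]
obtained by setting $y_1=0$. We put $A(t)\coloneqq\sum_{k\ge2}y_kt^{-k}$ and
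\[
F_\varphi(t)\coloneqq1+\sum_{r\ge1}\sum_{n\ge0}\ \sum_{k_1,\dots,k_r\ge2}
(-1)^r\varphi\bigl(J(n;k_1-1,\dots,k_r-1)\bigr)\,t^ny_{k_1}\cdots y_{k_r}\in\cY[[t]].
\]
We give weight $k$ to $y_k$ and weight $1$ to $t$. Let $\rho$ be the
anti-automorphism of $\cY$ with $\rho(y_k)=(-1)^ky_k$.

\begin{lem}\label{lem:basic}\leavevmode
\begin{enumerate}
\item We have $F_{g\varphi}=F_g\cdot\theta_g(F_\varphi)$.
\item The series $\theta_\varphi(A(t))$ is the polar part of
$\rho(F_\varphi(-t))\,(1+A(t))\,F_\varphi(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\Phi_\varphi=\sum_ne_0^n\Phi_{\varphi,n}$, where $\Phi_{\varphi,n}$ is a
series in $y_1,y_2,\dots$. Then $F_\varphi(t)$ is the image of
$\sum_nt^n\Phi_{\varphi,n}$. By \eqref{eq:coaction},
\[
\Phi_{g\varphi}=\sum_ne_0^n\,\Phi_g\,\theta_g(\Phi_{\varphi,n})
=\sum_{m,n}e_0^{m+n}\,\Phi_{g,m}\,\theta_g(\Phi_{\varphi,n}),
\]
which proves (1).

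For (2), extend $\rho$ by $\rho(y_1)=-y_1$. The description of $\Phi_\varphi^{-1}$
above gives
\[
e_1\Phi_\varphi^{-1}=\sum_m(-1)^m\rho(\Phi_{\varphi,m})\,e_1e_0^m.
\]
Therefore
\[
\theta_\varphi(y_k)=-e_1\Phi_\varphi^{-1}e_0^{k-1}\Phi_\varphi
=\sum_{m,n}(-1)^m\rho(\Phi_{\varphi,m})\,y_{k+m+n}\,\Phi_{\varphi,n}
\qquad(k\ge1).
\]
The image of the right-hand side in $\cY$ is the coefficient of $t^{-k}$ in
$\rho(F_\varphi(-t))(1+A(t))F_\varphi(t)$.
\end{proof}

By (1) and \eqref{eq:coaction}, the formula
\[
g*f\coloneqq F_g\cdot\theta_g(f)
\]
defines a linear action of $U$ on $\cY[[t]]$, and $F_{g\varphi}=g*F_\varphi$. This
action is defined over $\Q$ and is compatible with the weight.

Let $\cB\coloneqq K\langle\!\langle a_3,a_5,\dots\rangle\!\rangle$, where $a_k$ has
weight $k$, and put $a(t)\coloneqq\sum_{k}a_kt^{-k}$. Define a graded homomorphism
$\pi:\cY\to\cB$ by
\[
\pi(1+A(t))=\exp a(t).
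\]
For odd $k$ we have $\pi(y_k)\equiv a_k$ modulo words of length at least two.
Hence $\pi$ restricts to an isomorphism
\begin{equation}\label{eq:oddiso}
K\langle\!\langle y_3,y_5,\dots\rangle\!\rangle\xrightarrow{\ \sim\ }\cB.
\end{equation}
Expanding the exponential, we obtain
\begin{equation}\label{eq:Z}
\pi(F_\varphi)=1+\sum_{n,\bk}\varphi\bigl(Z^{\fm}(n;\bk)\bigr)\,t^na_{k_1}\cdots a_{k_r}.
\end{equation}

From now on $K=\C$ unless stated otherwise. All analytic statements are understood
modulo the terms of weight greater than an arbitrary fixed bound, so that they
take place in finite-dimensional spaces.

\subsection{The single-valued elements}\label{subsec:sv}

The homomorphisms $\varphi_\lambda$ and $\varphi_{-\lambda}$ agree on
$\zeta^{\fm}(2)$. Since $\cH\simeq\cA\otimes\Q[\zeta^{\fm}(2)]$, there is a unique
$S_\lambda\in U(\C)$ such that $S_\lambda\varphi_{-\lambda}=\varphi_\lambda$.

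\begin{lem}\label{lem:sv}
We have $\log S_\lambda=\sum_{k\ge3,\ k\,\odd}\lambda^{-k}s_k$, where
$s_k\in\fg\otimes\C$ has weight $k$ and
\[
s_k\equiv2\zeta(k)\sigma_k\pmod{I^2}.
\]
In particular the $s_k$ generate $\fg\otimes\C$.
\end{lem}

\begin{proof}
Since the coaction is graded, the weight $k$ component of $\log S_\lambda$ has the
form $\lambda^{-k}s_k$. By uniqueness $S_{-\lambda}=S_\lambda^{-1}$, so $s_k=0$ for
even $k$. For odd $k\ge3$ the element $\zeta^{\fm}(k)$ is primitive. Thus
\[
\langle\log S_\lambda,\zeta^{\fa}(k)\rangle=S_\lambda(\zeta^{\fa}(k))
=\varphi_\lambda(\zeta^{\fm}(k))-\varphi_{-\lambda}(\zeta^{\fm}(k))
=2\zeta(k)\lambda^{-k}.\qedhere
\]
\end{proof}

In each weight we have $S_\lambda-1=O(|\lambda|^{-3})$ as $\lambda\to\infty$.
Hence the expansion
\begin{equation}\label{eq:R}
R_{\Lambda,\alpha}=\sum_{n\ge0}\
\sum_{\alpha<\arg\lambda_1<\cdots<\arg\lambda_n<\alpha+2\pi}
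(S_{\lambda_1}-1)\cdots(S_{\lambda_n}-1),
\end{equation}
in which the $\lambda_i$ are primitive, converges absolutely. It is a limit of
finite ordered products, so it lies in $U(\C)$.

\section{The case of a lattice of rank one}\label{sec:one}

For a totally ordered set $M$, the ordered product $\prod_{\mu\in M}(1+v_\mu)$
means $\sum_r\sum_{\mu_1<\cdots<\mu_r}v_{\mu_1}\cdots v_{\mu_r}$. For
$\lambda\in\C^{\times}$ we put
\[
T_\lambda(t)\coloneqq\prod_{m\in\Z}\bigl(1+A(t+m\lambda)\bigr).
\]
All exponents in $A$ are at least $2$, so the product converges absolutely. It is
a meromorphic function with values in $\cY$. It has period $\lambda$, its poles
lie in $\Z\lambda$, and it tends to $1$ uniformly as
$|{\rm Im}(t/\lambda)|\to\infty$. Note that $T_{-\lambda}$ has the same factors as
$T_\lambda$, in the opposite order.

\begin{lem}\label{lem:line}
The series $F_{\varphi_\lambda}(t)$ is the Taylor expansion of
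$\prod_{m>0}(1+A(t+m\lambda))$ at $t=0$. The series $\theta_{\varphi_\lambda}(A(t))$
is the polar part of $T_\lambda(t)$ at $t=0$.
\end{lem}

\begin{proof}
For $k_1,\dots,k_r\ge2$, the shuffle product formula gives
\[
(-1)^rJ(n;k_1-1,\dots,k_r-1)=(-1)^n\sum_{l_1+\cdots+l_r=n}\
\prod_{i=1}^r\binom{k_i+l_i-1}{l_i}\,\zeta^{\fm}(k_1+l_1,\dots,k_r+l_r)
\]
(see \cite[Section 1.3]{Hirose}). The value of $\varphi_\lambda$ on the right-hand
side is the coefficient of $t^n$ in
$\sum_{0<m_1<\cdots<m_r}\prod_i(t+m_i\lambda)^{-k_i}$. This proves the first
claim. Since $\rho(A(-t+m\lambda))=A(t-m\lambda)$ and $\rho$ reverses products,
$\rho(F_{\varphi_\lambda}(-t))$ is the Taylor expansion of
$\prod_{m<0}(1+A(t+m\lambda))$. The second claim now follows from Lemma
\ref{lem:basic} (2).
\end{proof}

\begin{prop}\label{prop:reverse}
We have $\theta_{S_\lambda}(T_{-\lambda}(t))=T_\lambda(t)$.
\end{prop}

\begin{proof}
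By \eqref{eq:coaction},
$\theta_{S_\lambda}\circ\theta_{\varphi_{-\lambda}}=\theta_{\varphi_\lambda}$. Thus
by Lemma \ref{lem:line} the two sides have the same polar part at $0$. Both have
period $\lambda$, so their difference is entire. It tends to $0$ as
$|{\rm Im}(t/\lambda)|\to\infty$, and hence vanishes by Liouville's theorem.
\end{proof}

\begin{lem}\label{lem:stable}
The ideal $\ker\pi$ is stable under $\theta_g$ for all $g\in U(\C)$.
\end{lem}

\begin{proof}
Let $\fb_\lambda\subset\cY$ be the closed ideal generated by the values of the
function $T_\lambda(t)T_\lambda(-t)-1$. We claim that $\fb_\lambda=\ker\pi$.

Since $a(t)$ is odd,
\[
\pi(T_\lambda(-t))=\prod_{m\in\Z}\exp\bigl(-a(t-m\lambda)\bigr)=\pi(T_\lambda(t))^{-1}.
\]
Thus $\fb_\lambda\subset\ker\pi$. On the other hand, $\fb_\lambda$ contains the
Laurent coefficients of $T_\lambda(t)T_\lambda(-t)-1$ at $0$. For even $k\ge2$,
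the coefficient of $t^{-k}$ is $2y_k$ modulo words of length at least two. Hence
the first of the maps
\[
\C\langle\!\langle y_3,y_5,\dots\rangle\!\rangle\to\cY/\fb_\lambda\to\cB
\]
is surjective. The composite is the isomorphism \eqref{eq:oddiso}, so the second
map is injective. This proves the claim.

By Proposition \ref{prop:reverse}, $\theta_{S_\lambda}(\fb_{-\lambda})=\fb_\lambda$.
So the stabilizer of $\ker\pi$ in $U$ contains every $S_\lambda$. It is a closed
subgroup of a prounipotent group, and its Lie algebra therefore contains every
$\log S_\lambda$, hence every $s_k$. By Lemma \ref{lem:sv} it is the whole group.
\end{proof}

Thus $\theta_g$ descends to $\cB$, and the action $*$ descends to
\[
\cM\coloneqq\cB[[t]].
\]
These actions are defined over $\Q$ and compatible with the weight, because $\pi$
is. We define $\fj\subset\fg$ to be the kernel of the induced action of $\fg$ on
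$\cM$. It is a graded ideal.

\begin{lem}\label{lem:j}
The ideal $\fj$ annihilates $\cH^{\odd}$. The two-sided ideal
$(\fj)\subset\cA^{\vee}$ pairs to zero with every $Z^{\fa}(n;\bk)$.
\end{lem}

\begin{proof}
Take $K=\cH$ and $\varphi={\rm id}$. By \eqref{eq:Z} and the identity
$\pi(F_{g\varphi})=g*\pi(F_\varphi)$, an element $g$ which acts trivially on $\cM$
fixes every $Z^{\fm}(n;\bk)$. This proves the first claim. Since $g*1=\pi(F_g)$
for all $g\in U(\C)$, the number $\langle u,Z^{\fa}(n;\bk)\rangle$ is a
coefficient of $u*1$ for every $u\in\cA^{\vee}$. This proves the second claim.
\end{proof}

\section{The case of a lattice of rank two}\label{sec:two}

Fix a lattice $\Lambda\subset\C$. We call a real number a \emph{wall} if it is an
argument of a nonzero vector of $\Lambda$. If $\beta$ is not a wall, then
\[
\mu<_\beta\nu\iff{\rm Im}\bigl((\nu-\mu)e^{-i\beta}\bigr)>0
\]
is a total order on $\Lambda$. Using this order we put
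\[
G_\beta(t)\coloneqq\prod_{\mu\in\Lambda}\exp a(t+\mu),\qquad
H_\beta(t)\coloneqq\prod_{\mu>_\beta0}\exp a(t+\mu).
\]
All exponents in $\exp a(t)-1$ are at least $3$, so both products converge
absolutely. We regard $G_\beta$ as a meromorphic function with values in $\cB$,
and we regard $H_\beta$ as an element of $\cM$ through its Taylor expansion at
$0$. By dominated convergence, the one-sided limits $G_{\beta\pm}$ and
$H_{\beta\pm}$ exist for every real $\beta$, and they are the products taken in
the limiting orders.

\begin{lem}\label{lem:jump}
Let $\lambda\in\Lambda$ be primitive and let $\beta$ be an argument of $\lambda$.
Then
\[
G_{\beta-}=\theta_{S_\lambda}(G_{\beta+}),\qquad H_{\beta-}=S_\lambda*H_{\beta+}.
\]
\end{lem}

\begin{proof}
Choose $\nu$ with $\Lambda=\Z\lambda+\Z\nu$ and ${\rm Im}(\nu/\lambda)>0$. In both
limiting orders, the rows $n\nu+\Z\lambda$ are arranged by increasing $n$. Within a
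row, the points $n\nu+m\lambda$ are arranged by increasing $m$ for $\beta-$, and by
decreasing $m$ for $\beta+$. Grouping the factors by rows, we obtain
\[
G_{\beta\mp}(t)=\prod_{n\in\Z}\pi\bigl(T_{\pm\lambda}(t+n\nu)\bigr),\qquad
H_{\beta\mp}(t)=\pi\bigl(F_{\varphi_{\pm\lambda}}(t)\bigr)
\prod_{n>0}\pi\bigl(T_{\pm\lambda}(t+n\nu)\bigr).
\]
The lemma follows from Proposition \ref{prop:reverse} and the identity
$F_{\varphi_\lambda}=F_{S_\lambda}\cdot\theta_{S_\lambda}(F_{\varphi_{-\lambda}})$.
\end{proof}

The walls are dense, so we must check that the jumps account for the whole
variation in $\beta$. Fix $\alpha$ which is not a wall, and put
$R\coloneqq R_{\Lambda,\alpha}$.

\begin{lem}\label{lem:turn}
We have $\theta_R(G_\alpha)=G_\alpha$ and $R*H_\alpha=H_\alpha$.
\end{lem}

\begin{proof}
Let $f(\beta)$ be either $G_\beta(t)$ for a fixed $t\notin\Lambda$, or $H_\beta$.
We denote the corresponding linear action of $U(\C)$ by a dot. Modulo high
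weights, expanding the product gives
\[
f(\beta)=\sum_{\boldsymbol\mu}\chi_{\boldsymbol\mu}(\beta)\,v_{\boldsymbol\mu},
\qquad\sum_{\boldsymbol\mu}\|v_{\boldsymbol\mu}\|<\infty.
\]
Here $\boldsymbol\mu=(\mu_1,\dots,\mu_r)$ runs over tuples of bounded length, the
vectors $v_{\boldsymbol\mu}$ do not depend on $\beta$, and $\chi_{\boldsymbol\mu}$
is the indicator function of at most $r$ inequalities for the order $<_\beta$. On
$[\alpha,\alpha+2\pi]$, each $\chi_{\boldsymbol\mu}$ is a step function with at
most $2r$ jumps, all of them at walls. We may therefore sum the jumps term by
term. By Lemma \ref{lem:jump}, for $\alpha\le\beta<\alpha+2\pi$ we get
\[
f(\beta+)=f(\alpha+2\pi)+
\sum_{\substack{\lambda\ \text{primitive}\\ \beta<\arg\lambda<\alpha+2\pi}}
(S_\lambda-1)\cdot f\bigl((\arg\lambda)+\bigr).
\]
Substitute this equation into itself repeatedly. The process stops because
$S_\lambda-1$ raises the weight. By \eqref{eq:R}, the result for $\beta=\alpha$ is
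$f(\alpha)=R\cdot f(\alpha+2\pi)$. Finally $f(\alpha+2\pi)=f(\alpha)$.
\end{proof}

For odd $a,b\ge3$ we put
\[
D_{a,b}(\Lambda)\coloneqq\sum_{\lambda,\mu\in\Lambda\setminus\{0\}}
\frac{\varepsilon(\lambda,\mu)}{\lambda^a\mu^b},\qquad
\varepsilon(\lambda,\mu)\coloneqq{\rm sgn}\,{\rm Im}(\mu/\lambda)\in\{-1,0,1\}.
\]

\begin{lem}\label{lem:quadratic}
We have $\log R\equiv\sum_{a,b}D_{a,b}(\Lambda)\,\sigma_a\sigma_b\pmod{I^3}$.
\end{lem}

\begin{proof}
In this proof $\lambda$ and $\mu$ are primitive vectors, ordered by their
arguments in $(\alpha,\alpha+2\pi)$. Put $X_\lambda\coloneqq\log S_\lambda$, so
that $X_{-\lambda}=-X_\lambda$. The Baker--Campbell--Hausdorff formula gives
\[
\log R\equiv\sum_\lambda X_\lambda+\frac12\sum_{\lambda<\mu}[X_\lambda,X_\mu]\pmod{I^3},
\]
and the first sum vanishes. Let $L$ be the set of primitive vectors with argument
in $(\alpha,\alpha+\pi)$. In the second sum, the pairs in $L\times(-L)$ contribute
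$[\sum_LX_\lambda,-\sum_LX_\lambda]=0$. The pairs inside $-L$ contribute the same
amount as the pairs inside $L$. Hence
\[
\log R\equiv\sum_{\lambda,\mu\in L}\varepsilon(\lambda,\mu)X_\lambda X_\mu
=\frac14\sum_{\lambda,\mu}\varepsilon(\lambda,\mu)X_\lambda X_\mu
\equiv\sum_{a,b}\zeta(a)\zeta(b)\sum_{\lambda,\mu}
\frac{\varepsilon(\lambda,\mu)}{\lambda^a\mu^b}\,\sigma_a\sigma_b
\]
by Lemma \ref{lem:sv}. The factor $\zeta(a)\zeta(b)$ turns the sum over primitive
vectors into the sum over all nonzero vectors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
By Lemma \ref{lem:j}, the ideal $\fj$ annihilates $\cH^{\odd}$.

(1) By Lemma \ref{lem:turn}, $\theta_R$ fixes the Laurent coefficients of
$G_\alpha(t)$ at $0$. For odd $k\ge3$, the coefficient of $t^{-k}$ is $a_k$ modulo
words of length at least two. These coefficients generate $\cB$ topologically, so
$\theta_R$ is the identity of $\cB$. The equality $R*H_\alpha=H_\alpha$ now reads
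$\pi(F_R)H_\alpha=H_\alpha$. Since $H_\alpha$ is invertible, $\pi(F_R)=1$. Thus $R$
acts trivially on $\cM$, and $\log R$ acts by zero. Since the action is graded,
each homogeneous component of $\log R$ lies in $\fj\otimes\C$.

(2) Let $k$ be even. Every element of $\fj$ of weight $k$ lies in $I^2$. Let $P'_k$
be the $\Q$-vector space of the images of these elements in
$I^2/I^3=V\otimes V$. For odd $a,b\ge3$ we have $Z^{\fa}(0;a,b)=\zeta^{\fa}(a,b)$,
and this element is annihilated by $\fj$ and by $I^3$. So the theorem of Baumard
and Schneps gives $P'_k\subset P_k$.

By (1) and Lemma \ref{lem:quadratic}, $P'_k\otimes\C$ contains
$\sum_{a+b=k}D_{a,b}(\Lambda)\,\sigma_a\otimes\sigma_b$ for every lattice
$\Lambda$. The span of these tensors has the same dimension as the span of the
functions $D_{a,b}$ with $a+b=k$. This dimension is $\dim S_k=\dim P_k$ by
Proposition \ref{prop:span}. Hence $P'_k=P_k$.
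\end{proof}

\section{The number of totally odd values}\label{sec:count}

\begin{proof}[Proof of Theorem \ref{thm:first}]
By Theorem \ref{thm:second} (2), the graded algebra associated with the $I$-adic
filtration of $\cA^{\vee}/(\fj)$ is a quotient of $\cQ$. Therefore
\begin{equation}\label{eq:quotient}
\dim\bigl(\cA^{\vee}/((\fj)+I^r)\bigr)_N\le\sum_{s<r}q_{N,s}.
\end{equation}
The algebra $\cH^{\odd}$ is contained in the $\fj$-invariant part of $\cH$, which
is isomorphic to $(\cA^{\vee}/(\fj))^{\vee}\otimes\Q[\zeta^{\fm}(2)]$. Thus
\eqref{eq:quotient} for large $r$ gives \eqref{eq:algebra}.

We turn to \eqref{eq:first}. Its first inequality follows from
$c_{N,s}\le d_{N,s}$. All the numbers involved vanish unless $s\equiv N\pmod2$, so
we may assume that $r\equiv N\pmod2$. Let $O_s\subset\cA_N$ be the span of the
$Z^{\fa}(0;\bk)$ of weight $N$ and depth at most $s$. The quotient $O_s/O_{s-1}$
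maps onto the totally odd subspace of $\fD_s\cA_N/\fD_{s-1}\cA_N$. Hence
\[
\sum_{s\le r}d_{N,s}\le\dim O_r.
\]

Consider the restriction map $O_r\to(I^r)_N^{\vee}$. Words in the $\sigma_m$ of
length greater than $r$ annihilate $O_r$. Words of length $r$ annihilate
$\fD_{r-1}\cA$, so they take the same values on $Z^{\fa}(0;\bk)$ and
$\zeta^{\fa}(\bk)$. Thus the restriction map has rank $c_{N,r}$. By Lemma
\ref{lem:j}, its kernel is annihilated by $(\fj)+I^r$. By \eqref{eq:quotient} and
$q_{N,r-1}=0$, we obtain
\[
\sum_{s\le r}d_{N,s}\le c_{N,r}+\sum_{s\le r-2}q_{N,s}.
\]
This is the second inequality of \eqref{eq:first}. The remaining claim follows
from $c_{N,r}\le q_{N,r}$.
\end{proof}

To prove the corollary we need two bounds for $q_{N,r}$. Put
\[
\mathbb{S}_0(x)\coloneqq\sum_{4\mid k}(\dim S_k)\,x^k=\frac{x^{12}}{(1-x^4)(1-x^{12})}.
\]

\begin{lem}\label{lem:q}\leavevmode
\begin{enumerate}
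\item If $N\le38$, then $q_{N,r}\le b_{N,r}$.
\item For all $N$ and $r$, the number $q_{N,r}$ is at most the coefficient of
$x^Ny^r$ in $1/(1-\mathbb{O}(x)y+\mathbb{S}_0(x)y^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a total order on the letters $\sigma_k$, and order the words of a given
weight and length lexicographically. The nonzero elements of $P_k$ have exactly
$\dim S_k$ different leading words. If $\Omega$ is any set of leading words, then
$\cQ$ is spanned by the words which have no factor in $\Omega$. Call
$\sigma_a\sigma_b\sigma_c$ an overlap if $\sigma_a\sigma_b$ and $\sigma_b\sigma_c$
both lie in $\Omega$. By inclusion--exclusion, below the least weight of an
overlap, the words with no factor in $\Omega$ are counted by
\[
\frac{1}{1-\mathbb{O}(x)y+\Omega(x)y^2},
\]
where $\Omega(x)$ counts the elements of $\Omega$ by weight.

(1) Take $\sigma_3>\sigma_5>\cdots$, and let $\Omega$ consist of all leading words.
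Suppose that $p\in P_k$ has leading word $\sigma_a\sigma_b$. Then $X^{a-1}$
divides $p$, and so does $Y^{a-1}$ by antisymmetry. The right-hand side of
\eqref{eq:period} is divisible by $(Y-X)^a$. Since $p$ is even in $X$, it is also
divisible by $(Y+X)^a$. Comparing degrees, we get $4a-2\le k-2$, that is,
$b\ge3a$. Thus every overlap has weight at least $3+9+27=39$.

(2) Choose an order in which the letters of weight $\equiv3\pmod4$ are greater than
all the others. Let $\Omega$ consist of the leading words from the $P_k$ with
$4\mid k$. In these weights every word $\sigma_a\sigma_b$ has
$\{a,b\}\equiv\{1,3\}\pmod4$. By antisymmetry, a leading word has $a\equiv3$ and
$b\equiv1$. Thus there are no overlaps.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(1) Assume that \eqref{eq:E} is exact at $V\otimes\cT$. In particular it is a
complex, so $\cT$ is a graded left $\cQ$-module. Tensoring the exact sequence
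\[
P\otimes\cQ\to V\otimes\cQ\to\cQ\to\Q\to0
\]
of right $\cQ$-modules with $\cT$, we find ${\rm Tor}_1^{\cQ}(\Q,\cT)=0$. Hence
$\cT$ is a free $\cQ$-module, with a homogeneous basis containing $1$. Thus the
map $\cQ\to\cT$, $u\mapsto u\circ1$, is injective, that is, $c_{N,r}=q_{N,r}$ for
all $N$ and $r$. Now \eqref{eq:first} gives $d_{N,r}=c_{N,r}=q_{N,r}$.

If moreover $P\otimes\cT\to V\otimes\cT$ is injective, then so is
$P\otimes\cQ\to V\otimes\cQ$. Taking Euler characteristics in the sequence above,
we obtain $q_{N,r}=b_{N,r}$.

(2) By the theorem of Baumard and Schneps, $c_{N,s}=q_{N,s}$ for $s\le2$. Apply
\eqref{eq:first} with $r=4$.

(3) The first claim follows from Theorem \ref{thm:first} and Lemma \ref{lem:q} (1).
For $N\le30$ we have $b_{N,r}=c_{N,r}\le q_{N,r}\le b_{N,r}$. So the right-hand
side of \eqref{eq:first} vanishes, and $d_{N,r}=b_{N,r}$.

(4) The series $1/(1-\mathbb{O}+\mathbb{S}_0)$ has nonnegative coefficients, so its
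radius of convergence is its least positive pole. By Theorem \ref{thm:first} and
Lemma \ref{lem:q} (2), it suffices to show that $1-\mathbb{O}+\mathbb{S}_0>0$ on
$[0,0.7622]$, because $1/0.7622<1.312$. Both $\mathbb{O}$ and $\mathbb{S}_0$ are
increasing, and
\[
\mathbb{O}(0.754)<1,\qquad
\mathbb{O}(0.76)<1.04<1+\mathbb{S}_0(0.754),\qquad
\mathbb{O}(0.7622)<1.057<1+\mathbb{S}_0(0.76).\qedhere
\]
\end{proof}

\section{Remarks}\label{sec:remarks}

The element $R_{\Lambda,\alpha}$ is not the identity of $U(\C)$. Indeed, by Lemma
\ref{lem:quadratic} and Proposition \ref{prop:span}, the weight $12$ part of its
logarithm is the discriminant of $\Lambda$ times a nonzero multiple of
$[\sigma_3,\sigma_9]-3[\sigma_5,\sigma_7]$. The totally odd condition enters the
proof through the quotient $\cB$. It is stable under the Galois action by Lemma
\ref{lem:stable}, and $\pi(y_2)=0$, so that sums over a lattice of rank two
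converge absolutely.

Theorem \ref{thm:first} bounds the totally odd values by the numbers $q_{N,r}$, and
we have not shown that $q_{N,r}=b_{N,r}$ in general. That equality would give the
upper bound $\sum_{s\le r}d_{N,s}\le\sum_{s\le r}b_{N,s}$ in all weights. We also
leave open whether $\fj$ is generated by the elements of Theorem
\ref{thm:second} (2).

\appendix

\section{Double Eisenstein series}\label{sec:double}

For $f\in S_k$ we put $L^*(f,s)\coloneqq(2\pi)^{-s}\Gamma(s)L(f,s)$. The following
is the case $w=1$, $s=a$ of the formula of Diamantis and O'Sullivan for their
series $E_{s,k-s}(\tau,w)$. This point lies in their domain of absolute
convergence, which is given by $2<{\rm Re}\,s<k-2$ and
${\rm Re}\,w<\min({\rm Re}\,s-1,\,k-1-{\rm Re}\,s)$.

\begin{thm}[\cite{DO}, Diamantis--O'Sullivan]\label{thm:DO}
Let $k\ge6$ be even, and let $a$ be an integer with $3\le a\le k-3$. Then
\[
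E_a(\tau)\coloneqq\sum_{\substack{\gcd(c,d)=\gcd(c',d')=1\\ cd'-dc'>0}}
\frac{1}{(c\tau+d)^a(c'\tau+d')^{k-a}}
\]
belongs to $S_k$. There is a constant $\kappa_{k,a}\ne0$ such that the Petersson
product of $E_a$ with any normalized Hecke eigenform $f\in S_k$ is
\[
\langle E_a,f\rangle=\kappa_{k,a}\,L^*(f,a)\,L^*(f,1).
\]
\end{thm}

\begin{prop}\label{prop:span}
For even $k$, the functions $\tau\mapsto D_{a,k-a}(\Z\tau+\Z)$, with $a$ odd and
$3\le a\le k-3$, span $S_k$.
\end{prop}

\begin{proof}
We may assume that $k\ge6$. We have
$\varepsilon(c\tau+d,c'\tau+d')=-{\rm sgn}(cd'-dc')$. Since $a$ is odd, it follows
that
\[
D_{a,k-a}(\Z\tau+\Z)=-2\zeta(a)\zeta(k-a)E_a(\tau).
\]
Suppose that $h=\sum_f\gamma_ff$ is orthogonal to all these functions, where $f$
runs over the normalized eigenforms. Put
$h'\coloneqq\sum_f\overline{\gamma_f}\,L^*(f,1)f$. By Theorem \ref{thm:DO},
$L^*(h',a)=0$ for all odd $a$ with $3\le a\le k-3$. So the even period polynomial
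of $h'$ is a multiple of $X^{k-2}-Y^{k-2}$, and $h'=0$ by the Eichler--Shimura
theorem. Finally $L^*(f,1)=\pm L^*(f,k-1)\ne0$, because the Euler product
converges absolutely at $k-1$. Hence $h=0$.
\end{proof}

\end{document}
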